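\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Th}{\Theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Torus}{\mathbb{T}}

\title{Every Admissible Precision Law Can Be Selected by Prediction Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which growth laws can the initial precision needed for a forecast follow as the tolerance is varied?
Kim recently exhibited a toral map whose minimum one-shot cost $B_N(\eps)$ switches from $\Th(\log N)$ to $\Th(N)$ at one tolerance.
We determine all the possibilities.
The cost of a smooth system is monotone in horizon and tolerance, right-continuous in tolerance, and at most linear in horizon, and there is no other restriction.
Every function with these properties is the cost of a single $C^\infty$ toral map and scalar target, at all tolerances simultaneously.
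The error is $\cO(1)$ bits on a dense subset of an open set of states and logarithmic almost everywhere in that set.
An exactly solvable cubic polynomial map has $B_N(\eps)=\Th(N^{1-\eps})$ at every interior state, so its scaling class differs at any two tolerances although only one channel needs growing resolution.
Finally, every nonincreasing exponent function $\alpha(\eps)\in[0,1]$ occurs almost everywhere in an ergodic volume-preserving smooth flow.
A continuum of accuracy-selected laws therefore requires neither infinitely many degrees of freedom nor transient dynamics.
\end{abstract}

The number of initial bits needed to predict an orbit grows linearly with the horizon in ordinary chaos and can grow as a fractional power in intermittent maps, with an exponent fixed by the map \cite{GaspardWang1988,Galatolo2001}.  Kim introduced a one-shot minimax version of this cost and reported bounded, logarithmic-like, and linear-like growth in different regimes of a forced logistic map \cite{Kim2026a}.  He then showed that the law can depend on the tolerance for one fixed system \cite{Kim2026b}.  An affine map of $\Torus^3$ costs $\log_2N+\cO(1)$ bits at coarse accuracy and $3N\log_2m+\cO(1)$ bits at fine accuracy, because the finer tolerance activates an expanding channel.  The same paper excludes a change of class within a scale-separable regime with fixed active channels.  These results leave open how many changes one system can display, which laws can appear, and whether a new law requires a new channel.

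The closest classification concerns a different quantity.  Veprev showed that the scaling entropies of measure-preserving transformations are exactly the classes of monotone subadditive functions of time and scale \cite{Veprev2020}.  His realizations are measurable systems built from infinite products, and his equivalence allows constant factors and a change of scale.  Prescribed orders of growth have also been realized for generalized entropy, which takes a supremum over scales \cite{CorreaPujals2023,CorreaPaula2023}.  Here the systems are smooth and finite-dimensional, and the cost is prescribed at each individual tolerance.

We use the cost defined in Ref.~\cite{Kim2026b}.  Fix a nominal state $\bm q_0$, coordinates $q_1,\ldots,q_d$ around it, and reference half-widths $r_i$ whose box lies in the coordinate domain.  Write $\mathcal U(\bm q_0,\bm\rho)=\{\bm q:|q_i-q_{0i}|\le\rho_i\}$, and let $H(\bm q;t)$ be the value of a target function $h$ at time $t$ on the orbit of $\bm q$.  Then
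\begin{align}
R_T(\bm q_0,\bm\rho)&=\inf_{\widehat H}\ \sup_{\bm q\in\mathcal U(\bm q_0,\bm\rho)}\ \sup_{0\le t\le T}\|H(\bm q;t)-\widehat H(t)\|,\nonumber\\
B_T(\bm q_0,\eps)&=\inf\Big\{\sum_{i=1}^d\log_2\frac{r_i}{\rho_i}:\ 0<\rho_i\le r_i,\ R_T(\bm q_0,\bm\rho)\le\eps\Big\}.
\label{eq:cost}
\end{align}
Integer horizons are denoted by $N$.  We take $0<\eps<1$, which is a choice of units for a bounded target.  All targets constructed below are scalar, so $R_T$ is half the largest oscillation of $H(\cdot\,;t)$ over the cell.  The results concern this nonlinear cost, with no admissible-set prior.  Implied constants may depend on the system, on $\bm q_0$, and on $\eps$, but never on the horizon.

Call a function $\beta_N(\eps)\ge0$, defined for $N\ge1$ and $0<\eps<1$, an \emph{admissible law} if
\begin{equation}
\begin{aligned}
&\beta_N(\eps)\text{ is nondecreasing in }N,\\
&\beta_N(\eps)\text{ is nonincreasing and right-continuous in }\eps,\\
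&\sup_{0<\eps<1}\ \limsup_{N\to\infty}\ \beta_N(\eps)/N<\infty .
\end{aligned}
\label{eq:admissible}
\end{equation}
For a Lipschitz map or vector field on a compact state space, with a Lipschitz target, the cost at every nominal state is admissible (Appendix~\ref{app:necessary}).

Our main result is the converse.  \emph{For every admissible law $\beta$ and every $\delta>0$, there are a $C^\infty$ map of $\Torus^4$, a $C^\infty$ scalar target, and an open set $V$ of normalized volume greater than $1-\delta$ such that}
\begin{align}
B_N(\bm q_0,\eps)&\ge\beta_N(\eps)-\cO(1)
&&\text{for every }\bm q_0\in V,\label{eq:lower}\\
B_N(\bm q_0,\eps)&\le\beta_N(\eps)+\cO\big(\log[2+\beta_N(\eps)]\big)
&&\text{for almost every }\bm q_0\in V,\label{eq:upper}\\
B_N(\bm q_0,\eps)&=\beta_N(\eps)+\cO(1)
&&\text{for a dense set of }\bm q_0\in V.\label{eq:exact}
\end{align}
\emph{These statements hold for all $\eps\in(0,1)$, on sets of states independent of $\eps$.  For each finite $\ell\ge1$ they also hold for a $C^\ell$ map of $\Torus^3$.}
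Thus Eq.~\eqref{eq:admissible} characterizes the costs of smooth systems up to $\cO(1)$ bits.  Whenever the prescribed law is unbounded, $B_N/\beta_N\to1$ almost everywhere in $V$.  The two-step law of Ref.~\cite{Kim2026b} is one admissible function.  Others are $(1-\eps)N$, $[\ln(N+2)]^{1/\eps}$, and $N^{\alpha(\eps)}$ with $\alpha$ a decreasing Cantor staircase in $[0,1]$.

The map consists of a clock, an expanding circle coordinate, and a register that is repeatedly erased.  If the digits of the circle coordinate after position $k$ spell a designated word, the register receives an exponentially small kick.  Unless it is erased first, the kick grows into a pulse of prescribed height at a prescribed step.  A cell that resolves fewer than $k$ digits always contains an orbit producing this pulse.  For large $k$, a typical cell that resolves slightly more contains none.  The amplification of tiny perturbations during rare stretches of a chaotic drive is the idea behind on--off intermittency and bubbling \cite{Platt1993,Ashwin1994}.  Appendices~\ref{app:maps} and~\ref{app:bounds} use it to control the time and height of every pulse.

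A continuum of laws also arises without such encoding.  Consider the cubic map
\begin{equation}
\begin{aligned}
s_{n+1}&=s_n-s_n^2, & v_{n+1}&=v_n-s_nv_n^2,\\
x_{n+1}&=4x_n^3-3x_n,\qquad & w_{n+1}&=w_n+s_nv_n(x_n-w_n)
\end{aligned}
\label{eq:cubic}
\end{equation}
of $[0,1]^2\times[-1,1]^2$, with target $w$.  The variable $x$ follows a Chebyshev map, of the kind used as a calibration in Ref.~\cite{Kim2026a}, and $w$ is its running average on a logarithmic time scale.  \emph{At every interior state and for every $\eps\in(0,1)$,}
\begin{equation}
B_N(\bm q_0,\eps)=\big(\log_23+o(1)\big)\,e^{-\mu\eps}\,N^{1-\eps},
\qquad
\mu=\lim_{n\to\infty}\Big(\frac1{v_n}-\ln n\Big).
\label{eq:continuum}
\end{equation}
The reason is that leaving the signal unresolved after step $k$ affects a fraction of about $1-\ln k/\ln N$ of the average.  Appendix~\ref{app:cubic} proves Eq.~\eqref{eq:continuum}.  It also shows that fixed resolutions in $s$, $v$, and $w$ suffice to come within any factor greater than one of the optimum.  The class therefore changes at every tolerance while the precision-limiting channel remains $x$.

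Both constructions use a clock that runs down and never returns.  Accuracy selection is just as rich in statistically stationary dynamics.  \emph{For every nonincreasing function $\alpha:(0,1)\to[0,1]$, there are an ergodic volume-preserving $C^\infty$ flow on a closed five-dimensional manifold and a $C^\infty$ scalar target such that, for almost every $\bm q_0$ and all $\eps\in(0,1)$,}
\begin{equation}
\lim_{T\to\infty}\frac{\ln[1+B_T(\bm q_0,\eps)]}{\ln T}=\alpha(\eps).
\label{eq:exponent}
\end{equation}
No continuity of $\alpha$ is assumed.  By Eq.~\eqref{eq:admissible}, no other function can be such a limit.

The flow is a skew product.  Its base is a torus flow with degenerate stopping points, in the manner of Kochergin \cite{Kochergin1975}, and its fiber is moved along a geodesic flow.  Skew products of this general type were used by Dolgopyat, Fayad, and Kanigowski to obtain a central limit theorem at zero entropy \cite{DFK2022}.  In our version, each slow passage stretches the fiber and then undoes the stretching.  The stretching is matched at each moment to the amplitude with which the target displays the fiber.  The construction and estimates are in Appendices~\ref{app:flow} and~\ref{app:exponent}.

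The logarithmic-to-linear switch is thus one member of a completely described family.  Smoothness limits the cost to linear growth, and within that limit accuracy can select any monotone arrangement of laws.

\appendix

\section{Necessary conditions on a precision law}\label{app:necessary}
Auxiliary notation is local to each construction, and $c,C$ denote positive constants that may change from line to line.

Monotonicity of $B_N(\eps)$ in both arguments follows from Eq.~\eqref{eq:cost}.  Under the Lipschitz hypotheses, $H(\cdot\,;t)$ has Lipschitz constant at most $Ce^{Lt}$ for some $L\ge0$.  The nominal trajectory is then an adequate predictor on the cell with $\rho_i=\min(r_i,c\eps e^{-LN})$.  Hence
\[
B_N(\eps)\le\frac{dL}{\ln2}N+\cO(1),
\]
with a slope independent of $\eps$.

For right-continuity, fix $N$ and put $B^+=\lim_{\eps'\downarrow\eps}B_N(\eps')\le B_N(\eps)$.  Choose tolerances $\eps_j\downarrow\eps$ and half-widths $\bm\rho^{(j)}$ feasible at $\eps_j$ with cost at most $B^++1/j$.  Every term in the cost is nonnegative, so these half-widths stay bounded away from zero.  A subsequence converges to some $\bm\rho$ of cost at most $B^+$.  For $\theta<1$, the cell with half-widths $\theta\bm\rho$ lies inside all sufficiently late cells of the subsequence, so it is feasible at $\eps$.  Therefore $B_N(\eps)\le B^++d\log_2(1/\theta)$.  Letting $\theta\uparrow1$ gives $B_N(\eps)=B^+$.

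\section{Toral maps for a prescribed law}\label{app:maps}
Let $\beta$ be admissible.  Choose an integer $m\ge6$ so large that $b=\log_2m$ satisfies
\begin{equation}
\sup_\eps\limsup_{N\to\infty}\beta_N(\eps)/N<b/2.
\label{eq:base}
\end{equation}
For $k\ge0$ and $n\ge1$ define
\[
A_{k,n}=\sup\{\eps\in(0,1):\beta_n(\eps)>kb\}\in[0,1],
\]
with $\sup\emptyset=0$.  These amplitudes are nondecreasing in $n$.  Monotonicity and right-continuity in $\eps$ give, for every $\eps\in(0,1)$,
\begin{equation}
A_{k,n}>\eps\quad\Longleftrightarrow\quad\beta_n(\eps)>kb.
\label{eq:inverse}
\end{equation}

The state is $(s,z,p)$, with $s,z\in\Torus=\mathbb R/\mathbb Z$ and $p\in(\mathbb R/8\Lambda\mathbb Z)^D$.  We represent $p$ in $[-4\Lambda,4\Lambda)^D$.  The values of $D$ and $\Lambda$ are given below.  Parametrize the clock by $\sigma=-\nu\cot\pi s\in\mathbb R\cup\{\infty\}$.  The M\"obius map $\sigma\mapsto\sigma+1$ is an analytic diffeomorphism of the $s$ circle.  Put $V=\{|\sigma|<1/4\}$, and take $\nu>0$ small enough that $V$ has normalized volume greater than $1-\delta$.

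Let $Z=[4/m,5/m]$ be the interval with leading base-$m$ digit $4$.  Fix smooth functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\kappa(z)$ equals $1$ on $[0,3/m]$ and $0$ on $Z$.
\item $\vartheta(p)$ equals $1$ on $[-2,2]^D$ and is supported in $(-3,3)^D$.
\item $\eta(\sigma)$ equals $1$ on $[-1/4,1/4]$ and is supported in $(-1/2,1/2)$.
\item $\zeta$ equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$.
\item $\chi$ is supported in $(0,1)$ and satisfies $\chi(1/(m-1))=1$.
\end{itemize}
The two versions of the construction use the following data.  Here $\mathrm{bin}(n)$ is the binary word of $n$, and $0^j$ is a word of $j$ zeros.
\[
\begin{array}{lcc}
\toprule
 & C^\infty\text{ on }\Torus^4 & C^\ell\text{ on }\Torus^3\\
\midrule
(D,\Lambda) & (2,2) & (1,2m^\ell)\\
\text{word }W_{k,n} & 4\ \mathrm{bin}(n)\ 2 & 4\ 0^{\,n-k-1}\ 4\\
\text{pulse }P_{k,n} & (1,A_{k,n}) & 2A_{k,n}\\
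\text{target }h & 2\zeta(p_1)\vartheta(p)\,p_2/p_1 & [1-\kappa(z)]\,\vartheta(p)\,p\\
\bottomrule
\end{array}
\]
Both targets are smooth.  For $n\ge2k+2$, let $\chi_{k,n}$ be $\chi$ rescaled affinely to the interval of numbers whose base-$m$ expansion begins with $W_{k,n}$.  It is supported in $Z$ and equals $1$ at the point $c_{k,n}=0.W_{k,n}111\ldots$.  For fixed $k$, no word is a prefix of another, so the supports are disjoint.  The map is
\begin{equation}
\begin{aligned}
\sigma_{t+1}&=\sigma_t+1,\qquad z_{t+1}=mz_t\pmod1,\\
p_{t+1}&=\Lambda\kappa(z_t)\vartheta(p_t)\,p_t+K(s_t,z_t),\\
K(s,z)&=\sum_{k\ge0}\ \sum_{n\ge2k+2}\eta(\sigma-k)\,\chi_{k,n}(z)\,\Lambda^{k+1-n}P_{k,n}.
\end{aligned}
\label{eq:map}
\end{equation}
The two terms of $p_{t+1}$ are never both nonzero.  Their components have modulus less than $3\Lambda$, so the register does not wrap around.

To check regularity, note that $d\sigma/ds=\pi(\nu+\sigma^2/\nu)$.  The $C^j$ norm of $\eta(\sigma-k)$ as a function of $s$ is therefore $\cO((1+k)^{2j})$.  Also $n-k-1\ge n/2$ in every term of $K$.  In the first version, the interval of $W_{k,n}$ has length at least $m^{-3}n^{-b}$, so the $(k,n)$ term has $C^j$ norm $\cO(n^{(b+2)j}2^{-n/2})$ for every $j$.  In the second, the interval has length $m^{-(n-k+1)}$, and the choice of $\Lambda$ gives $C^\ell$ norm $\cO(n^{2\ell}2^{-n/2})$.  There are at most $n$ terms for each $n$.  The series converges in $C^\infty$ and in $C^\ell$, respectively.

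Consider an orbit starting in $V$ and write $H_t$ for its target value.  At time $t$, only the terms with $k=t$ can contribute to $K$, and for them $\eta=1$.  Call $t$ a \emph{reset time} if $z_t\in Z$.  Both versions have the following two properties.
\begin{enumerate}
\item[(P1)] If $k$ is the last reset time strictly before $t$, then $0\le H_t\le2A_{k,t}$.  Moreover, $H_t=0$ when $t<2k+2$.
\item[(P2)] If $n\ge2k+2$ and $z_k=c_{k,n}$, then $H_n=2A_{k,n}$.
\end{enumerate}
For the proof, observe that a reset at time $k$ removes the previous register value.  Thus either $p_{k+1}=0$, or
\[
p_{k+1}=\chi_{k,n}(z_k)\Lambda^{k+1-n}P_{k,n}
\]
for a unique $n\ge2k+2$ with $\chi_{k,n}(z_k)>0$.  Until the next reset, $K$ vanishes and each step multiplies $p$ by a scalar in $[0,\Lambda]$.  If $p_{k+1}=0$, then $H_t=0$ and (P1) holds.  We treat the other case in each version.

In the first version, $p_t=\theta\,(1,A_{k,n})$ with $0\le\theta\le2^{t-n}$.  For $t<n$ we have $\theta\le1/2$, so $H_t=0$.  For $t\ge n$ we have $0\le H_t\le2A_{k,n}\le2A_{k,t}$.  This proves (P1).  If $z_k=c_{k,n}$, all later leading digits belong to $\{0,1,2\}$, so $\kappa=1$ at every later step.  The register doubles until $p_n=(1,A_{k,n})$, which proves (P2).

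In the second version, the word $W_{k,n}$ forces $z_t\in[0,1/m]$ for $k<t<n$ and $z_n\in Z$.  The next reset is therefore at time $n$.  For $k<t<n$ we have $\kappa(z_t)=1$, so $H_t=0$ and the register is multiplied by $\Lambda$.  At time $n$ we obtain $H_n=p_n=2A_{k,n}\chi_{k,n}(z_k)$.  This proves both properties.

\section{Lower and upper bounds on the toral cost}\label{app:bounds}
Fix $\bm q_0\in V$ and $\eps\in(0,1)$, and abbreviate $\beta=\beta_N(\eps)$.

For the lower bound we may assume $\beta>0$.  Let $k\ge0$ be the largest integer with $kb<\beta$.  Equation~\eqref{eq:inverse} gives $A_{k,N}>\eps$, and Eq.~\eqref{eq:base} gives $N\ge2k+2$ for all sufficiently large $N$.  Suppose that $2\rho_z\ge m^{-k}$.  Varying only the initial $z$ coordinate within the cell then makes $z_k$ cover the circle.  The choice $z_k=c_{k,N}$ gives $H_N=2A_{k,N}$ by (P2).  The choice $z_k=0.444\ldots$ makes $N-1$ a reset time and gives $H_N=0$ by (P1).  Hence $R_N\ge A_{k,N}>\eps$.  Every feasible cell must therefore have $2\rho_z<m^{-k}$, and
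\[
B_N\ge kb+\log_2(2r_z)\ge\beta-b+\log_2(2r_z).
\]
This is Eq.~\eqref{eq:lower}.

For the upper bounds, call $t$ a \emph{safe time} if the expansion of the nominal $z_t$ begins with the digits $4,2$.  The point $z_t$ is then at distance at least $2m^{-2}$ from the boundary of $Z$.  If $\rho_z\le m^{-t-2}$, every safe time up to $t$ is thus a reset time for every orbit from the cell.

For a uniformly distributed $z_0$ the digits are independent.  The probability that none of $\lceil2m^2\ln t\rceil$ consecutive disjoint digit pairs after position $t$ equals $4,2$ is at most $t^{-2}$.  By the Borel--Cantelli lemma, for almost every $z_0$ the successive safe times $t_1<t_2<\cdots$ satisfy
\begin{equation}
t_{j+1}-t_j=\cO(\log(2+t_j)).
\label{eq:gaps}
\end{equation}
The gaps are bounded on the dense set of $z_0$ whose expansions end in $4242\ldots$.  In either case, after discarding finitely many safe times, we may assume $t_{j+1}\le2t_j+1$ for all $j$.

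By continuity, there is $\rho_*>0$, independent of $N$ and no larger than any $r_i$, such that the cell with all half-widths $\rho_*$ lies in $V$ and has $R_{t_1}\le\eps$.  Let $J$ be the least index with $bt_J\ge\beta$.  Take
\[
\rho_z=\min(\rho_*,m^{-t_J-2})
\]
and leave the other half-widths equal to $\rho_*$.  Consider an orbit from this cell and a time $t$ with $t_1<t\le N$.  Let $k$ be its last reset time before $t$.

If $t_j<t\le t_{j+1}$ for some $j<J$, then $k\ge t_j$.  Hence $t<2k+2$ and $H_t=0$ by (P1).  If $t>t_J$, then $k\ge t_J$ and
\[
kb\ge\beta_N(\eps)\ge\beta_t(\eps).
\]
Equation~\eqref{eq:inverse} gives $A_{k,t}\le\eps$, so $0\le H_t\le2\eps$ by (P1).  The constant prediction $\widehat H(t)=\eps$ is therefore adequate for $t_1<t\le N$, and the cell is feasible.

Its cost is at most $bt_J+\cO(1)$.  If $J=1$, this is $\cO(1)$.  Otherwise $bt_{J-1}<\beta$, so
\[
B_N\le\beta+b\,(t_J-t_{J-1})+\cO(1).
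\]
Equation~\eqref{eq:gaps} now gives Eq.~\eqref{eq:upper}, and bounded gaps give Eq.~\eqref{eq:exact}.  Neither digit condition involves $\eps$.

\section{Exact polynomial continuum}\label{app:cubic}
The map in Eq.~\eqref{eq:cubic} preserves $[0,1]^2\times[-1,1]^2$, since $w_{n+1}$ is a convex combination of $w_n$ and $x_n$.  Fix an interior nominal state.  From
\[
\frac1{s_{n+1}}=\frac1{s_n}+1+\frac{s_n}{1-s_n}
\]
we get first $s_n\le1/(n+1)$ and then $1/s_n=n+\cO(\ln n)$.  Put $L_n=1/v_n\ge1$.  Its increments are
\begin{equation}
d_n:=L_{n+1}-L_n=\frac{s_n}{1-s_nv_n}=\frac1n+\cO\Big(\frac{\ln n}{n^2}\Big)\qquad(n\to\infty),
\label{eq:weights}
\end{equation}
uniformly for $(s_0,v_0)$ in compact subsets of $(0,1)^2$.  Thus $L_n=\ln n+\mu+o(1)$ for a finite $\mu$.  Multiplying the $w$ equation by $L_{n+1}$ gives $L_{n+1}w_{n+1}=L_nw_n+d_nx_n$.  With $x_0=\cos\phi$ and $0<\phi<\pi$, the solution is
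\begin{equation}
L_nw_n=L_0w_0+\sum_{j<n}d_jx_j,\qquad x_j=\cos(3^j\phi).
\label{eq:average}
\end{equation}
Let $e_k=\sum_{j<k}3^{j-k}d_j$, which tends to zero as $k\to\infty$.  For fixed $\theta>0$, put $k=\lfloor\theta e^{-\mu\eps}N^{1-\eps}\rfloor$.  Then $k\to\infty$, $k=o(N)$, and
\begin{equation}
L_k-(1-\eps)L_N\longrightarrow\ln\theta.
\label{eq:balance}
\end{equation}

Take $\theta<1$ and suppose that $\rho_x\ge\pi3^{-k}$.  Since $|d\phi/dx_0|\ge1$, the cell contains two consecutive multiples of $\pi3^{-k}$ as values of $\phi$, with the other coordinates nominal.  On one of these orbits $x_j=1$ for all $j\ge k$, and on the other $x_j=-1$.  For $j<k$, their $x_j$ values differ by at most $\pi3^{j-k}$.  Equation~\eqref{eq:average} gives
\[
L_N(R_N-\eps)\ge(1-\eps)L_N-L_k-\tfrac\pi2e_k .
\]
By Eq.~\eqref{eq:balance}, the right side is positive for large $N$.  Feasibility therefore requires $\rho_x<\pi3^{-k}$, so $B_N\ge k\log_23-\cO(1)$.

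Now take $\theta>1$, and use primes for another state in the cell.  Set
\[
\Delta=|L_0'-L_0|+|L_0'w_0'-L_0w_0|+\sum_{j\ge0}|d_j'-d_j|.
\]
By Eq.~\eqref{eq:weights} and dominated convergence, $\Delta\to0$ as $(s_0',v_0',w_0')\to(s_0,v_0,w_0)$.  Fix half-widths in these three coordinates, independent of $N$, so that $\Delta\le\frac14\min(\eps,\ln\theta)$.  Choose $\rho_x=c3^{-k}$ with $c$ small enough that $|\phi'-\phi|\le3^{-k}$.  Use the predictor
\[
\widehat w_n=\frac1{L_n}\Big(L_0w_0+\sum_{j<\min(n,k)}d_jx_j\Big).
\]
Since $|w_n'|\le1$, $|x_j'|\le1$, and $|L_n'-L_n|\le\Delta$, Eq.~\eqref{eq:average} yields
\[
L_n|w_n'-\widehat w_n|\le2\Delta+e_k+\max(L_n-L_k,0).
\]
For large $N$, the quantity $2\Delta+e_k$ is at most $\eps$ and at most $L_k-(1-\eps)L_N$.  The first bound makes the right side at most $\eps L_n$ for $n\le k$.  The second does so for $k<n\le N$.  The cell is feasible, and $B_N\le k\log_23+\cO(1)$.  Letting $\theta\to1$ in both bounds proves Eq.~\eqref{eq:continuum}.

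The tangent map does not detect this continuum.  Let $\Gamma_x(N)=\max_{n\le N}|\partial w_n/\partial x_0|$.  Differentiating the $w$ equation gives
\[
2\Gamma_x(n+1)\ge s_nv_n\,3^n\,\frac{|\sin(3^n\phi)|}{\sin\phi}.
\]
For almost every $\phi$, the Borel--Cantelli lemma gives $|\sin(3^n\phi)|\ge n^{-2}$ for large $n$.  The linearized problem requires $\rho_x\Gamma_x(N)\le\eps$.  Its cost is therefore at least $N\log_23-\cO(\log N)$ at every tolerance, although the true cost is sublinear.

\section{Ergodic volume-preserving flow}\label{app:flow}
We first smooth the exponent function.  Extend $\alpha$ by $1$ on $(-\infty,0]$ and by $0$ on $[1,\infty)$.  Put
\[
\alpha_L(u)=\sum_{u'\ge u}[\alpha(u')-\alpha(u'+)],\qquad\alpha_R=\alpha-\alpha_L.
\]
Both functions are nonnegative, nonincreasing, constant on $(-\infty,0]$, and zero on $[1,\infty)$.  The first is left-continuous and the second is right-continuous.  With a smooth probability density $\varrho$ supported in $(0,1)$, define for $0<y<1/4$
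\[
a(u,y)=\int[\alpha_R(u+yw)+\alpha_L(u-yw)]\,\varrho(w)\,dw.
\]
This function is smooth, takes values in $[0,1]$, is nonincreasing in $u$, and vanishes for $u\ge1+y$.  Its derivatives of order $j$ are $\cO(y^{-j})$.  For every $u$, we have $a(u,y)\to\alpha(u)$ as $y\downarrow0$.

The base torus is $[-5,5]\times\Torus$ with $(5,y)$ identified with $(-5,y+\gamma)$, where $\gamma=(\sqrt5-1)/2$.  Represent $y$ in $[-1/2,1/2]$.  Choose a smooth odd function $\Psi$ such that $\Psi'>0$ away from zero, $\Psi(y)=e^{-1/y}$ for $0<y\le1/4$, and $\Psi(y)=y$ near $\pm1/2$.  Let $\chi(x)\in[0,1]$ be smooth, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$.  Set
\[
E(x,y)=[1-\chi(x)]y+\chi(x)\Psi(y),\qquad\dot x=\partial_yE,\qquad\dot y=-\partial_xE.
\]
The vector field equals $(1,0)$ near the edges, so it defines a smooth area-preserving flow.  Since $\Psi'\ge c|\Psi|$,
\begin{equation}
\partial_yE\ge c|E|.
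\label{eq:speed}
\end{equation}
Call a passage from $x=-5$ to $x=5$ a \emph{lap}.  The value of $E$ is constant during a lap, and its successive values are $E_j=E_0+j\gamma\pmod1$, represented in $[-1/2,1/2]$.  A lap with $E\ne0$ takes time between $4$ and $C/|E|$.

Let $\omega(y)\in[0,1]$ be smooth, equal to $1$ for $y\le1/8$ and to $0$ for $y\ge1/5$.  Define the stretching function
\begin{equation}
k(x,y)=\omega(y)\Big\{\exp\big[a(x^2,y)\,(y^{-1}-y^{-1/2})\big]-1\Big\}
\qquad(0<y<1/4),
\label{eq:stretch}
\end{equation}
and put $k=0$ for other $y$.  It is nonnegative and vanishes unless $x^2<5/4$.  Wherever $k\ne0$, we have $E=e^{-1/y}$, $\dot x=\Psi'(y)$, and $\dot y=0$.  Each derivative of $k$ is $\cO(y^{-C}\exp[y^{-1}-y^{-1/2}])$, with $C$ depending on the order.  Consequently, every derivative of
\[
v(x,y)=\Psi'(y)\,\partial_xk(x,y)
\]
is $\cO(y^{-C}\exp[-y^{-1/2}])$ as $y\downarrow0$.  Thus $v$ extends by zero to a $C^\infty$ function on the torus, even though $k$ may be unbounded.  Along orbits, $\dot k=v$.

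The fiber $S$ is the unit tangent bundle of a closed connected orientable surface of curvature $-1$.  Its geodesic flow $g_t$ and expanding horocycle flow $u_t$, with generators $X$ and $U$, preserve Liouville volume and satisfy
\[
g_tu_s=u_{e^ts}g_t,\qquad\|Dg_t\|\le Ce^{|t|},\qquad\|Du_t\|\le C(1+t^2).
\]
We use two classical facts: every orbit of $u_t$ is dense \cite{Hedlund1936}, and $u_t$ is mixing for Liouville volume \cite{Marcus1978}.  Choose a smooth $f(x)\ge0$ supported in $(3,4)$ with integral $1$.  Choose also a smooth $\psi:S\to[-1,1]$ equal to $1$ on one nonempty open set and to $-1$ on another.  The fiber equation and the target are
\begin{equation}
\dot\xi=v(x,y)X(\xi)+f(x)U(\xi),\qquad
h=A(x)\psi(\xi),\qquad A(x)=x^2\chi(x).
\label{eq:fiber}
\end{equation}
The full vector field on $\Torus^2\times S$ is smooth and divergence-free.

Write $k_t=k(x_t,y_t)$ and $\theta_t=\int_0^tf(x_{t'})\,dt'$.  Because $k$ vanishes on the support of $f$, Eq.~\eqref{eq:fiber} has the solution
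\begin{equation}
\xi_t=g_{k_t}\,u_{\theta_t}\,g_{-k_0}(\xi_0),\qquad0\le\theta_t\le Ct.
\label{eq:solution}
\end{equation}
In particular, the return map to $\{x=-5\}$ is $(E,\xi)\mapsto(E+\gamma,u_1\xi)$ for $E\ne0$.  It preserves the flux measure $dE\,d\xi$.  It is ergodic, being the product of an irrational rotation and a mixing transformation.  Almost every orbit crosses this section infinitely often, so the flow is ergodic.

\section{Precision exponent of the flow}\label{app:exponent}
By the Borel--Cantelli lemma, almost every nominal state satisfies
\begin{equation}
\min_{0\le j\le J}|E_j|\ge\frac{c}{J\ln^2J}\qquad(J\ge2)
\label{eq:typical}
\end{equation}
for some $c>0$.  Fix such a state off the section $x=-5$, and fix any smooth coordinates around it.  This choice does not involve $\eps$.  Throughout, $T$ is sufficiently large.

We begin with the upper bound.  Put $E_*=1/(T\ln^3T)$.  Up to time $T$, an orbit enters only laps with index $j\le T$.  By Eq.~\eqref{eq:typical}, every orbit from the cell with half-widths $T^{-2}$ has $|E|\ge E_*$ during this time.

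Let $\tau(x,E)=\int_{-5}^x dx'/\partial_yE$, integrated along a level curve, be the time since the start of a lap.  Equation~\eqref{eq:speed} gives
\[
|\partial_E\tau|=\Big|\int_{-5}^x\frac{\partial_y^2E}{(\partial_yE)^3}\,dx'\Big|\le C|E|^{-3}.
\]
The coordinate change $(x,y)\mapsto(\tau,E)$ has determinant $1$ and derivative $\cO(|E|^{-3})$, so its inverse has derivative of the same order.  In these coordinates the base flow translates $\tau$, and each completed lap contributes a shear of size $\cO(E_*^{-3})$.  The shears add.  Hence the base flow has derivative $\cO(TE_*^{-9})$ on the cell for all $t\le T$.  Equation~\eqref{eq:stretch} also gives $|\nabla k|\le C/|E|$.  It follows that $k_t$, $\theta_t$, and $A(x_t)$ are $T^{C}$-Lipschitz functions of the initial state on this cell.  The function $k_0$ is bounded there uniformly in $T$.

Define
\[
k_T^*=\sup\{k(x,y):A(x)>\eps,\ |E(x,y)|\ge E_*\}.
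\]
If $A(x)>\eps$ and $k(x,y)\ne0$, then $x^2>\eps$ and $k\le E^{-a(\eps,y)}$.  We have $a(\eps,y)\to\alpha(\eps)$ as $y\downarrow0$, and $k$ is bounded when $y$ is bounded away from zero.  Therefore $k_T^*\le T^{\alpha(\eps)+o(1)}$.

Take all half-widths equal to $\rho=T^{-C'}e^{-k_T^*}$, with $C'$ a sufficiently large constant, and fix $t\le T$.  If $A(x_t)\le\eps$ throughout the cell, then $|H|\le\eps$ and the prediction $0$ is adequate.  Otherwise some orbit from the cell has $k_t\le k_T^*$, and the Lipschitz bound gives $k_t\le k_T^*+1$ on the whole cell.  By Eq.~\eqref{eq:solution}, $H(\cdot\,;t)$ then has Lipschitz constant at most $T^Ce^{k_T^*}$, with $C$ independent of $C'$.  Its oscillation is less than $\eps$.  The cell is feasible in both cases, so
\begin{equation}
B_T\le C(k_T^*+\ln T)\le T^{\alpha(\eps)+o(1)}.
\label{eq:flowupper}
\end{equation}
This proves Eq.~\eqref{eq:exponent} when $\alpha(\eps)=0$.

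For the lower bound, assume $\alpha(\eps)>0$ and put $J=\lfloor T/\ln^3T\rfloor$.  The continued fraction of $\gamma$ has bounded coefficients.  Hence any $J$ consecutive points of its rotation are $c/J$-separated and leave gaps of length at most $C/J$.  Use Eq.~\eqref{eq:typical} for the nearest point on each side of zero and separation for the remaining points.  This gives
\[
\sum_{j=0}^J\frac1{|E_j|}=\cO(J\ln^2J)=o(T).
\]
Laps $1,\ldots,J$ are therefore complete by time $T$, and one of them has $0<E_j\le C/J$.  That lap crosses the strip $|x|\le2$ at a height $y$ with $1/y=\ln(1/E_j)\ge(1-o(1))\ln T$.  By Eq.~\eqref{eq:stretch}, $k(\sqrt\eps,y)\ge T^{\alpha(\eps)-o(1)}$.  By continuity in $x$, there is a time $t\le T$ in this lap, with $x_t$ slightly larger than $\sqrt\eps$, at which
\[
A(x_t)>\eps,\qquad k_t\ge T^{\alpha(\eps)-o(1)}.
\]

Density of every horocycle orbit and compactness of $S$ give a length $L_0$ such that $\psi$ takes both values $\pm1$ on every horocycle arc of parameter length $L_0$.  Consider a feasible cell with smallest half-width $\rho$.  It contains a fiber ball of radius $c\rho$ over the nominal base point.  The image of this ball under $u_{\theta_t}g_{-k_0}$ contains a ball of radius $c\rho T^{-2}$, and hence a horocycle arc of comparable length.  The map $g_{k_t}$ multiplies that length by $e^{k_t}$.  If the resulting length were at least $L_0$, the target would take both values $\pm A(x_t)$ on the cell, contradicting $R_T\le\eps$.  Thus $\rho\le CT^2e^{-k_t}$, and
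\[
B_T\ge\frac{k_t}{\ln2}-2\log_2T-\cO(1)\ge T^{\alpha(\eps)-o(1)}.
\]
Together with Eq.~\eqref{eq:flowupper}, this proves Eq.~\eqref{eq:exponent}.

\section{Scope and interpretation}\label{app:scope}
The three constructions establish different things.  The toral maps give the full classification, including leading constants and laws with arbitrary jumps.  They are noninvertible, as is the exact model of Ref.~\cite{Kim2026b}, and they are not analytic.  Their $\cO(1)$ upper bound is proved on a dense set, and the almost-everywhere bound carries a logarithmic error.  The cubic map treats one family of laws, but it is polynomial and its asymptotic formula holds at every interior state.  The flow is invertible, volume-preserving, and ergodic, and it prescribes the exponent rather than the cost itself.  We do not determine which laws occur for analytic systems, and we prove no new growth law for the Lorenz--84 model.

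The cubic map also bears on how precision laws are diagnosed.  It is consistent with the no-transition lemma of Ref.~\cite{Kim2026b}, because that lemma assumes scale separability.  It shows, however, that a change of law need not signal a change of channel.  It further shows that a tangent-linear calculation can give the wrong class at every tolerance.  Inferring a nonlinear precision law from local sensitivities therefore requires additional information about the system.

\end{document}
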